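\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathcal C}
\newcommand{\bC}{\mathbb C}
\newcommand{\dd}{\mathfrak d}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Spectral polynomials of higher Heun equations]
{On the limiting measure of spectral polynomials of higher Heun equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A {\em higher Heun equation} of order $k\ge2$ is
$$\left\{Q(z)\frac{d^k}{dz^k}+Q_{k-1}(z)\frac{d^{k-1}}{dz^{k-1}}+\dots+Q_1(z)\frac{d}{dz}+V(z)\right\}S(z)=0,$$
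with $\deg Q=k+1$, $\deg Q_j\le j+1$ and $\deg V\le1$. Its $n$-th spectral polynomial collects the roots of those $V$ for which there is a polynomial solution of degree $n$. B.~Shapiro and M.~Tater conjectured that the root-counting measures of these polynomials converge. This was known for $k=2$ and when the roots of $Q$ are collinear. We prove it for all $k$ and all complex $Q$. Up to a constant, the limiting potential at $t$ is minus the renormalized distance from $t$ to infinity in the metric $|(z-t)/Q(z)|^{1/k}|dz|$. The support is a connected union of analytic arcs joining the roots of $Q$. We also find the differential equation for the Cauchy transform that Shapiro and Tater asked for. Their further prediction that the support is a tree is not proved here.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

A {\em higher Heun operator} of order $k\ge 2$ is an operator
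\begin{equation}\label{eq:op}
\dd=\sum_{j=1}^kQ_j(z)\frac{d^j}{dz^j},\qquad \deg Q_j\le j+1,
\end{equation}
with complex polynomial coefficients, whose leading coefficient $Q=Q_k$ is monic of degree $k+1$. Let $a_0,\dots,a_k$ be the roots of $Q$, repeated according to multiplicity. We write $Z$ for the set of these roots and $Conv_Q$ for its convex hull.

The Heine--Stieltjes problem asks for the linear polynomials $V$ such that $\dd S+VS=0$ has a polynomial solution $S$ of degree $n$. Write $\dd z^m=\theta_mz^{m+1}+\dots$, so that $\theta_m$ is a monic polynomial in $m$ of degree $k$. Comparison of leading terms gives $V=-\theta_n(z-t)$. Thus, for large $n$, the admissible $t$ are the eigenvalues of the operator
$$T_n=z-\theta_n^{-1}\dd$$
on polynomials of degree at most $n$, see \cite{ShT,Sh2}. The $n$-th {\em spectral polynomial} is $Sp_n(t)=\det(t-T_n)$. We denote by $\mu_n$ the probability measure giving mass $1/(n+1)$ to each of its roots. For a measure $\nu$ we put
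$$\C_\nu(t)=\int\frac{d\nu(\xi)}{t-\xi},\qquad pot_\nu(t)=\int\log|t-\xi|\,d\nu(\xi).$$

The main theorem of Shapiro and Tater \cite{ShT} concerns $k=2$ and is conditional. If $\mu_n$ has a limit, then outside each of three ellipses this limit has the same potential as an explicit measure. Their paper ends with the following conjecture.

\begin{conjecture}[Shapiro--Tater]\label{conj}
For every operator \eqref{eq:op} the measures $\mu_n$ have a weak limit, which is determined by $Q$ alone. Its support is a tree in $Conv_Q$ whose leaves are the roots of $Q$.
\end{conjecture}

For $k=2$ the limit and its support were found by Shapiro, Takemura and Tater \cite{STT}; see also the independent work of Mart\'inez-Finkelshtein and Rakhmanov \cite{MFR1,MFR2}. For arbitrary $k$, Shapiro \cite{Sh1} showed that the roots of $Sp_n$ approach $Conv_Q$. Holst and Shapiro \cite{HS} found the limiting root distribution of the solutions $S$, assuming that the corresponding values of $t$ converge. The strongest result on $\mu_n$ that we know of is recent.

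\begin{theorem}[Shapiro \cite{Sh2}]\label{th:old}
The functions $\C_{\mu_n}$ and $pot_{\mu_n}$ converge locally uniformly outside $Conv_Q$, and their limits depend only on $Q$. If the roots of $Q$ are collinear, then $\mu_n$ converges weakly.
\end{theorem}

When $Conv_Q$ has interior points, the exterior potential does not determine a measure on it. For $k\ge3$ the existence of the limit is accordingly left in \cite{Sh2} as part of a ``mother-body conjecture''. Below we compute the limiting potential in the whole plane.

\subsection{Constructing the potential}
For $t\notin Z$ let $d_t$ be the distance defined by the conformal metric
$$\rho_t(z)|dz|,\qquad \rho_t(z)=\left|\frac{z-t}{Q(z)}\right|^{1/k}.$$
Near infinity this metric is close to $|dz|/|z|$. Define its Busemann function $B_t$, and the value of $B_t$ at the point $t$ itself, by
$$B_t(z)=\limsup_{\zeta\to\infty}\big(\log|\zeta|-d_t(z,\zeta)\big),\qquad w(t)=B_t(t).$$
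A {\em ray from $z$} is a path $\ga:[0,\infty)\to\bC$ of unit speed in this metric with $\ga(0)=z$ and $\log|\ga(s)|-s\to B_t(z)$. In other words, it is a shortest way from $z$ to infinity. A ray from $t$ always refers to the metric $\rho_t$. Put
$$\Ga_Q=Z\cup\{t\notin Z:\ \text{there is more than one ray from } t\},\qquad
\kappa=\int_0^1\log(1-\tau^k)\,d\tau .$$

We can now state our results. None of them requires the roots of $Q$ to be simple or generic.

\begin{theorem}\label{th:main}
For every operator \eqref{eq:op} the measures $\mu_n$ converge weakly to a probability measure $\mu$ depending only on $Q$, and
$$pot_\mu(t)=\kappa+w(t),\qquad t\notin Z.$$
The support of $\mu$ is $\Ga_Q$, and the set of roots of $Sp_n$ converges to $\Ga_Q$ in the Hausdorff metric.
\end{theorem}

Let $M$ be the image, under the map $x\mapsto\sum x_ia_i$, of the probability measure on the simplex $\{x_i\ge0,\ x_0+\dots+x_k=1\}$ with density proportional to $(x_0\cdots x_k)^{1/k-1}$. The support of $M$ is $Conv_Q$.

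\begin{theorem}\label{th:supp}
{\rm(i)} The set $\Ga_Q$ is a connected compact subset of $Conv_Q$. Near each of its points outside $Z$ it consists of finitely many, and at least two, analytic arcs issuing from that point.

{\rm(ii)} The measures $\mu$ and $M$ have the same potential outside $Conv_Q$.
\end{theorem}

Part (ii) is an unconditional form of the main theorem of \cite{ShT}, valid for all $k$, in which the ellipses are replaced by the smaller set $Conv_Q$. Together with (i), it shows that $\mu$ is a mother body in the sense of \cite{Sh2}.

The next statement answers Problem~1 of \cite{ShT} affirmatively. We write $(b)_r=b(b+1)\cdots(b+r-1)$.

\begin{theorem}\label{th:eq}
Everywhere outside $\Ga_Q$ one has
\begin{equation}\label{eq:ode}
\sum_{j=0}^k\frac{k+1-j}{j!\,(1-1/k)_{k-j}}\;Q^{(j)}(t)\,\C_\mu^{(k-j)}(t)+\frac{Q^{(k+1)}(t)}{(k-1)\,(k+1)!}=0 .
\end{equation}
\end{theorem}

For $k=2$ this is the equation of \cite{ShT}. For $k=3$ it reads
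$$81Q\C_\mu'''+162Q'\C_\mu''+90Q''\C_\mu'+10Q'''\C_\mu+30=0 .$$
Its homogeneous part is the Picard--Fuchs equation for WKB periods found in \cite{Sh2}, where the exterior Cauchy transform is also shown to be holonomic.

\begin{remark}
Theorems~\ref{th:main} and \ref{th:supp} do not give all of Conjecture~\ref{conj}. We do not prove in general that $\Ga_Q$ has no cycles, or that only finitely many of its arcs come near a root of $Q$. See \S\ref{sec:final}.
\end{remark}

The passage from a differential equation to an algebraic equation for a limiting Cauchy transform follows Bergkvist and Rullg\aa rd \cite{BR}; see also \cite{BBS}. The idea of following the gradient lines of the limiting potential comes from \cite{BR,HS}. The new step is to apply these tools, for {\em every} $t$, to a non-homogeneous equation whose constant right-hand side is proportional to $Sp_n(t)$, and to determine the size of that constant.

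\section{Proof of Theorem~\ref{th:main}}

\subsection{The metric and its rays}
Let $t\notin Z$, and consider the multivalued form
$$\eta_t=\left(\frac{z-t}{Q(z)}\right)^{1/k}dz .$$
Its local primitives, which we call flat coordinates, make the metric $\rho_t|dz|$ Euclidean. The point $t$ is a conical point of angle $2\pi(1+1/k)$. A root of multiplicity $m<k$ is a conical point of angle $2\pi(1-m/k)$. A root of multiplicity $m\ge k$ is infinitely far away, and we remove it. The resulting space is complete and locally compact, so shortest paths exist.

A {\em trajectory} is an oriented straight line of this metric which avoids $Z\cup\{t\}$ and along which $\eta_t^k>0$. Only finitely many trajectories begin or end at a given conical point. Near $t$ we use the local coordinate
$$x=\Big(\int_t^z\eta_t\Big)^{k/(k+1)},$$
which depends holomorphically on $t$. In it, the trajectories beginning at $t$ are the $k+1$ half-lines $x^{k+1}>0$. Their initial directions $y$ in the $z$-plane are the solutions of
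\begin{equation}\label{eq:dir}
y^{k+1}=Q(t)/|Q(t)|.
\end{equation}

Near infinity one branch of $\eta_t$ equals $d\log\Phi_t$, where $\Phi_t(z)=z+O(1)$ is holomorphic in $z$ and $t$. For large $R$, which can be chosen uniformly for bounded $t$, the neighborhood $E_t=\{|\Phi_t|\ge R\}$ of infinity is a flat half-cylinder. Its generators are the lines $\arg\Phi_t=const$.

\begin{lemma}\label{lm:rays}
{\rm(a)} The function $B_t$ equals $\log|\Phi_t|$ on $E_t$ and $\log R-d_t(\cdot,E_t)$ elsewhere. There is a ray from every point. A path of unit speed is a ray if and only if $B_t$ grows along it with unit speed.

{\rm(b)} Every ray from $t$ is a trajectory and ends along a generator of $E_t$.

{\rm(c)} Two different rays from $t$ meet only at $t$. Each of the two domains into which they divide the plane contains a root of $Q$.

{\rm(d)} Let $t_\nu\to t$ and $z_\nu\to z\notin Z$, and let $\sigma_\nu$ be a ray from $z_\nu$ for $d_{t_\nu}$. Then a subsequence of $\sigma_\nu$ converges locally uniformly to a ray from $z$ for $d_t$.
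\end{lemma}

\begin{proof}
(a) The function $b$ given by the two formulas is $1$-Lipschitz for $d_t$, and $b(\zeta)-\log|\zeta|\to0$ at infinity. Hence $b\ge B_t$. Now go from $z$ to a nearest point of $E_t$ and continue along a generator. Along this path $b$ grows with unit speed, so $b=B_t$ and the path is a ray. Finally, $b(\ga(s))-s$ is non-increasing for every path $\ga$ of unit speed, which gives the last claim.

(b) By (a), a ray is a shortest path between any two of its points, and it follows a generator in $E_t$. It cannot return to $t$, or pass through a conical point of angle less than $2\pi$. It is therefore a straight line. The branch of $\eta_t$ continued from infinity stays positive along it.

(c) Suppose that two rays meet again. Switching from one to the other at the meeting point gives a ray, which must be straight. So the two rays coincide. Next, suppose that one of the two domains contains no root, and cut it off by a circle of the cylinder. We get a flat geodesic triangle with two right angles and a positive angle at $t$, contrary to the Gauss--Bonnet formula.

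(d) Outside any disc centered at $t$ we have $\rho_{t_\nu}/\rho_t\to1$ uniformly, and small discs centered at $t$ have uniformly small diameters. Hence $d_{t_\nu}\to d_t$ and $B_{t_\nu}\to B_t$ locally uniformly. Apply the Arzel\`a--Ascoli theorem and (a).
\end{proof}

\begin{lemma}\label{lm:local}
Let $t_0\notin Z$, and let $\ga_1,\dots,\ga_p$ be all the rays from $t_0$. In a neighborhood of $t_0$ there are holomorphic functions $H_1,\dots,H_p$ such that
$$w=\max_j\Re H_j,$$
and the rays from $t$ correspond bijectively to the indices at which the maximum is attained. For $i\ne j$ the difference $H_i-H_j$ is not constant.
\end{lemma}

\begin{proof}
For $t$ near $t_0$ let $\ga_j(t)$ be the trajectory which begins at $t$ in the direction close to that of $\ga_j$. It stays close to $\ga_j$ until it is inside the cylinder. There the angle between a trajectory and a generator is a multiple of $2\pi/k$, so $\ga_j(t)$ continues along a generator. Put
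\begin{equation}\label{eq:H}
H_j(t)=\lim_{\zeta\to\infty}\Big(\log\zeta-\int_t^\zeta\eta_t\Big),
\end{equation}
where we integrate along $\ga_j(t)$ the branch which is $d\log\Phi_t$ near infinity. The right-hand side equals $\log\Phi_t(\zeta_0)-\int_t^{\zeta_0}\eta_t$ for a fixed distant point $\zeta_0\in\ga_j$. So $H_j$ is holomorphic, and
\begin{equation}\label{eq:H'}
H_j'(t)=\frac1k\int_{\ga_j(t)}\omega_t,\qquad\text{where }\ \omega_t=\frac{\eta_t}{z-t}.
\end{equation}
Since $\eta_t$ is the length element on $\ga_j(t)$, we have $\Re H_j(t)\le w(t)$, with equality exactly when $\ga_j(t)$ is a ray. By Lemma~\ref{lm:rays}(b),(d), every ray from a point $t$ close to $t_0$ is one of the $\ga_j(t)$. This proves the first assertion.

Let $i\neq j$. By Lemma~\ref{lm:rays}(c), and since $k+1\ge3$, one of the two domains bounded by $\ga_i\cup\ga_j$ contains $m$ roots, counted with multiplicity, where $2\le m\le k$. The form $\omega_t$ is holomorphic at infinity, and its branches on the two rays agree there. We may therefore push the boundary of this domain off infinity. We get a Jordan curve $L$, based at $t_0$ and enclosing these $m$ roots, such that $k(H_i'-H_j')(t_0)=\int_L\omega_{t_0}$.

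Join $t_0$ to one of the enclosed roots $a$ by an arc $\sigma$ inside $L$ which avoids the other roots and ends with a Euclidean segment. Continue $k(H_i'-H_j')$ analytically along $\sigma$. The path of integration now runs from $t$ back along $\sigma$ to $t_0$, around $L$, and along $\sigma$ to $t$. As $L$ encloses $t$ and $m$ roots, the circuit around $L$ multiplies $\omega_t$ by $\lambda=e^{\pm2\pi i(m-1)/k}\ne1$. The continuation thus equals
$$\int_L\omega_t+(1-\lambda)\int_t^{t_0}\omega_t .$$
Let $t\to a$. The first integral stays bounded. On the part of $\sigma$ between $t$ and a fixed point close to $a$, the form $\omega_t$ has nearly constant argument and $|\omega_t|\ge c|dz|/|z-a|$ with $c>0$. So the second integral is unbounded, and $H_i'-H_j'\not\equiv0$.
\end{proof}

\begin{lemma}\label{lm:arcs}
The set $\Ga_Q$ is closed and has zero area. The function $w$ is continuous and subharmonic in $\bC\setminus Z$, and it is harmonic near $t_0\notin Z$ if and only if $t_0\notin\Ga_Q$. Near a point of $\Ga_Q\setminus Z$, the set $\Ga_Q$ consists of finitely many, and at least two, analytic arcs issuing from that point.
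\end{lemma}

\begin{proof}
Put $h_j=\Re H_j$. If $p=1$, then a neighborhood of $t_0$ is disjoint from $\Ga_Q$, and $w=h_1$ there.

Let $p\ge2$. The differences $h_i-h_j$ are non-constant harmonic functions vanishing at $t_0$. In a small disc their zero sets consist of finitely many analytic arcs issuing from $t_0$, and any two of these arcs either coincide or meet only at $t_0$. The set $\Ga_Q$ is the union of $\{t_0\}$ and some of the arcs. If there were fewer than two of them, the complement of $\Ga_Q$ in the disc would be connected. A single $h_j$ would then dominate all the others, contradicting the maximum principle for $h_i-h_j$. Similarly, if $w$ were harmonic near $t_0$, the maximum principle would give $w\equiv h_j$ for every $j$, which is impossible.
\end{proof}

\subsection{A rigidity lemma}
We need the following result of Bergkvist and Rullg\aa rd \cite[Corollary~1]{BR}. Here $\partial=\partial/\partial\zeta$.

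\smallskip
{\em If $v(\zeta)$ is subharmonic in a disc and $(2\partial v)^k=1$ almost everywhere, then $v$ is the maximum of finitely many functions $\Re(\epsilon\zeta)+c_\epsilon$ with $\epsilon^k=1$.}
\smallskip

\begin{lemma}\label{lm:rigid}
Let $t\notin Z$ and $-\infty\le\ell<\infty$. Let $u\ge\ell$ be subharmonic in $\bC$. Assume that $u(z)\le\log|z|+O(1/|z|)$ at infinity, that the mean of $u$ over $|z|=r$ is at least $\log r$ for large $r$, and that
$$(2\partial u)^k=\frac{z-t}{Q(z)}\qquad\text{almost everywhere on }\{u>\ell\}.$$
Then $u=\max(B_t,\ell)$ outside $Z$. If moreover $\ell<w(t)$, then $t\in\Ga_Q$.
\end{lemma}

\begin{proof}
As $u\in W^{1,1}_{loc}$, its gradient vanishes almost everywhere on $\{u=\ell\}$. Thus $|\nabla u|\le\rho_t$ almost everywhere, and $u$ is $1$-Lipschitz for $d_t$ outside $Z$. On large circles $u-\log|z|$ is therefore uniformly Lipschitz in the angle. It is also at most $O(1/|z|)$ and has non-negative mean, so it tends to $0$ at infinity. Letting $\zeta\to\infty$ in $u(z)\ge u(\zeta)-d_t(z,\zeta)$, we get $u\ge B_t$.

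Consider the open set $U=\{u>\ell\}\setminus(Z\cup\{t\})$. Apply the result quoted above in flat coordinates. It shows that $u$ is convex along straight lines in $U$, and that from every $z\in U$ there starts a trajectory $\ga$ along which $u$ initially has slope $1$. The slope can neither decrease nor exceed $1$. Hence $u(\ga(s))=u(z)+s$, and $\ga$ stays in $U$ for all time unless it runs into a conical point.

The latter can happen only if $z$ lies on one of finitely many trajectories, which form a set of zero area. For all other $z\in U$ we have $u(\ga(s))\to\infty$. Then $\ga(s)\to\infty$ and
$$B_t(z)\ge\lim_{s\to\infty}(\log|\ga(s)|-s)=u(z).$$
So $u(z)=B_t(z)$, and $\ga$ is a ray. By continuity $u=B_t$ on $U$, and therefore $u=\max(B_t,\ell)$ outside $Z$.

Now let $\ell<w(t)$, so that $U$ contains a punctured neighborhood of $t$. Take a ray $\ga$ from $t$, and normalize the coordinate $x$ so that $\ga$ starts along the positive half-axis. By the above, there are points $z_\nu\to t$ with $\arg x(z_\nu)\to\pi$ and trajectories $\sigma_\nu$ which are rays from $z_\nu$. A subsequence converges to a ray $\sigma$ from $t$.

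Near $t$, the curve $\sigma_\nu$ is a straight line in the flat coordinate $x^{1+1/k}$. Along it $\arg x$ thus changes by less than $\pi k/(k+1)$. Hence, for small $s>0$, the point $x(\sigma(s))$ is at angular distance at least $\pi/(k+1)$ from the positive half-axis. So $\sigma\ne\ga$, and $t\in\Ga_Q$.
\end{proof}

\subsection{The non-homogeneous equation}
Put $b_{n,m}=1-\theta_m/\theta_n$. Since $\theta_n-\theta_m=n^k-m^k+O((n-m)n^{k-2})$, we have
\begin{equation}\label{eq:b}
b_{n,m}=\big(1-(m/n)^k\big)\big(1+O(1/n)\big)\qquad\text{uniformly in }0\le m<n.
\end{equation}
The polynomial $T_nz^m$ is the sum of $b_{n,m}z^{m+1}$ and a combination of $z^m,\dots,z^{m-k}$, and all coefficients are bounded uniformly in $m\le n$. In particular, the eigenvalues of all $T_n$ lie in a fixed disc.

For large $n$ no $b_{n,m}$ with $m<n$ vanishes. Solving for the coefficients one at a time, we find for every $t\in\bC$ a unique monic polynomial $S=S_{n,t}$ of degree $n$ for which $(t-T_n)S$ is a constant $c_n(t)$. That is,
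\begin{equation}\label{eq:inh}
\theta_n^{-1}\dd S-(z-t)S=c_n(t).
\end{equation}
Cramer's rule for the leading coefficient of $S$ gives $Sp_n(t)=c_n(t)\prod_{m<n}b_{n,m}$. By \eqref{eq:b},
\begin{equation}\label{eq:kappa}
\frac1n\log|Sp_n(t)|=\frac1n\log|c_n(t)|+\kappa+o(1)\qquad\text{uniformly in }t.
\end{equation}

Write $S=\sum s_jz^{n-j}$, and let $t$ stay in a bounded set. By \eqref{eq:b}, $|b_{n,n-j}|\ge j/(2n)$. The coefficient of $z^{n-j+1}$ in \eqref{eq:inh} therefore gives
$$j|s_j|\le An\big(|s_{j-1}|+\dots+|s_{j-k-1}|\big),\qquad 1\le j\le n,$$
with a constant $A$. By induction, $|s_j|$ is at most the $j$-th Taylor coefficient of $\exp\big(An\sum_{i=1}^{k+1}v^i/i\big)$ at $v=0$. Consequently
\begin{equation}\label{eq:growth}
\frac1n\log|S_{n,t}(z)|\le\log|z|+\frac{(k+1)A}{|z|},\qquad|z|\ge1 .
\end{equation}

\begin{proposition}\label{pr:key}
Suppose that, along a subsequence, $t_n\to t\notin Z$ and $\frac1n\log|c_n(t_n)|\to\ell\in[-\infty,\infty]$. Then $\ell\le w(t)$. If $t\notin\Ga_Q$, then $\ell=w(t)$.
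\end{proposition}

\begin{proof}
Write $S=S_{n,t_n}$, $c=c_n(t_n)$ and $u_n=\frac1n\log|S|$.

\smallskip
{\em Step 1: the limiting equation.} By \eqref{eq:growth}, the $u_n$ are locally uniformly bounded above. By Jensen's formula, their means over $|z|=r$ are at least $\log r$. We use the standard compactness theorem for subharmonic functions \cite[\S3.2]{Ho}. After passing to a subsequence, $u_n$ converges to a subharmonic function $u$, and $2\partial u_n=S'/(nS)$ converges to $g=2\partial u$, in $L^1_{loc}$ and almost everywhere. The function $u$ inherits the two bounds just mentioned.

For $i\ge1$, summing over the roots $\xi$ of $S$, we have
$$\big|(S'/S)^{(i)}\big|\le i!\sum_\xi|z-\xi|^{-i-1}\le i!\Big(\sum_\xi|z-\xi|^{-3/2}\Big)^{2(i+1)/3}.$$
The last sum has integral $O(n)$ over any fixed disc. So $n^{-i-1}(S'/S)^{(i)}\to0$ locally in measure. Now $S^{(j)}/S-(S'/S)^j$ is a fixed linear combination of products $\prod_r(S'/S)^{(i_r)}$ with $\sum(i_r+1)=j$ and some $i_r\ge1$. Hence $S^{(j)}/(n^jS)\to g^j$ locally in measure. Divide \eqref{eq:inh} by $S$. Along a further subsequence we obtain
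$$\frac{c}{S(z)}\longrightarrow Q(z)g(z)^k-(z-t)\qquad\text{almost everywhere.}$$
On the other hand, $\frac1n\log|c/S|\to\ell-u$ almost everywhere. It follows that $\ell<\infty$, that $u\ge\ell$, and that $Qg^k=z-t$ almost everywhere on $\{u>\ell\}$.

By Lemma~\ref{lm:rigid}, $u=\max(B_t,\ell)$ outside $Z$, and $\ell\ge w(t)$ if $t\notin\Ga_Q$.

\smallskip
{\em Step 2: the upper bound.} Suppose that $\ell>w(t)$. Then $u=\ell$ in a disc $|z-t|\le3r$. Put $G=S/c$ and
$$F(s)=\max_{|z-t_n|\le s}|G|,\qquad N(s)=\max_{|z-t_n|\le s}|\theta_n^{-1}\dd G| .$$
By Hartogs' lemma \cite[\S3.2]{Ho}, $F(2r)\le e^{o(n)}$.

Equation \eqref{eq:inh} reads $(z-t_n)G=\theta_n^{-1}\dd G-1$. Setting $z=t_n$ shows that $N(s)\ge1$. The maximum principle then gives
$$sF(s)\le N(s)+1\le2N(s).$$
Fix $K>0$. For large $n$ and $r\le s\le2r-K/n$, Cauchy's estimates give
$$N(s)\le A_1K^{-k}F(s+K/n),$$
where $A_1$ is independent of $K$ and $n$. Choose $K$ with $4A_1K^{-k}\le r$. Then $F(s+K/n)\ge2F(s)$ for all such $s$, and $F(r+K/n)\ge K^k/A_1$. Iterating about $rn/K$ times, we see that $F(2r)$ grows exponentially in $n$. This is a contradiction.
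\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Proposition~\ref{pr:key}, \eqref{eq:kappa} and the continuity of $w$,
$$pot_{\mu_n}=\frac1{n+1}\log|Sp_n|\longrightarrow\kappa+w\qquad\text{locally uniformly in }\bC\setminus\Ga_Q .$$
In particular, the roots of $Sp_n$ can accumulate only on $\Ga_Q$.

The measures $\mu_n$ are supported in a fixed disc. If $\mu$ is the weak limit of a subsequence, then the potentials converge to $pot_\mu$ in $L^1_{loc}$. As $\Ga_Q$ has zero area, $pot_\mu=\kappa+w$ almost everywhere. This determines $\mu$, so the whole sequence converges. Both sides are subharmonic outside $Z$, so they agree everywhere there.

By Lemma~\ref{lm:arcs}, the support of $\mu$ coincides with $\Ga_Q$ outside $Z$. Suppose that a root $a$ is not in the support. Then a punctured disc around $a$ is disjoint from $\Ga_Q$. In this disc the initial direction of the unique ray from $t$ is a continuous solution of \eqref{eq:dir}. So $k+1$ divides the multiplicity of $a$, that is, $Q=(z-a)^{k+1}$. But then $\Ga_Q=\{a\}$ by Lemma~\ref{lm:rays}(c), and $\mu$ is concentrated at $a$, a contradiction.

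Thus the support of $\mu$ is $\Ga_Q$. Every point of it is a limit of roots of $Sp_n$, and Hausdorff convergence follows.
\end{proof}

\section{Proof of Theorem~\ref{th:supp}}

For $t\notin\Ga_Q$ let $\ga(t)$ be the unique ray from $t$, and let $H(t)$ be the corresponding function \eqref{eq:H}. It is defined up to multiples of $2\pi i$. By Theorem~\ref{th:main} and \eqref{eq:H'},
\begin{equation}\label{eq:CT}
\C_\mu(t)=H'(t)=\frac1k\int_{\ga(t)}(z-t)^{1/k-1}Q(z)^{-1/k}\,dz .
\end{equation}

We also use a reflection argument of a familiar kind.

\begin{lemma}\label{lm:fold}
Let $\Pi$ be a closed half-plane containing $t\notin Z$, and let $z\mapsto z^*$ be the reflection in its boundary. If $\rho_t(z^*)<\rho_t(z)$ for all $z\notin\Pi\cup Z$, then every ray from $t$ lies in $\Pi$.
\end{lemma}

\begin{proof}
Otherwise, reflect the parts of the ray which lie outside $\Pi$. This shortens it by a positive amount. Since $\log|z^*|-\log|z|\to0$ at infinity, we contradict the definition of $w(t)$.
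\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:supp}]
(i) The local structure is given by Lemma~\ref{lm:arcs}.

Let $t\notin Conv_Q$. Choose a half-plane $\Pi$ disjoint from $Conv_Q$ with $t$ on its boundary. For $z\notin\Pi$ we have $|z^*-t|=|z-t|$ and $|Q(z^*)|>|Q(z)|$. By Lemma~\ref{lm:fold}, all rays from $t$ lie in $\Pi$. Two of them would bound a domain without roots, which Lemma~\ref{lm:rays}(c) forbids. So $\Ga_Q\subset Conv_Q$.

If $\Ga_Q$ were disconnected, some smooth Jordan curve $L$ in its complement would have points of $\Ga_Q$ on both sides. The mass of $\mu$ inside $L$ would lie strictly between $0$ and $1$. But this mass equals $\frac1{2\pi i}\oint_LH'\,dt$, which is an integer because $e^H$ is single-valued.

(ii) For large $|t|$ the ray $\ga(t)$ lies in the half-plane $\Re(z/t)\ge1$, by the argument above. So in \eqref{eq:CT} we may integrate along the half-line $z=t/v$, $0<v\le1$. With principal branches this gives
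$$\C_\mu(t)=\frac1{kt}\int_0^1(1-v)^{1/k-1}\prod_{i=0}^k\Big(1-\frac{a_iv}{t}\Big)^{-1/k}dv .$$
The classical formula for Dirichlet averages \cite{Ca} states that, for small $q$,
$$\prod_{i=0}^k(1-a_iq)^{-1/k}=\int(1-\xi q)^{-1-1/k}\,dM(\xi).$$
(To check it, expand in $q$ and use that the mean of $\prod x_i^{n_i}$ over the simplex is $\prod(1/k)_{n_i}\big/(1+1/k)_{n_0+\dots+n_k}$.) Moreover, for $|b|<1$,
$$\frac1k\int_0^1(1-v)^{1/k-1}(1-bv)^{-1-1/k}dv
=\frac1{b-1}\left[\Big(\frac{1-v}{1-bv}\Big)^{1/k}\right]_{v=0}^{v=1}=\frac1{1-b}.$$
Taking $q=v/t$ and $b=\xi/t$, we get $\C_\mu=\C_M$ near infinity, and hence everywhere outside $Conv_Q$. Both potentials are $\log|t|+o(1)$ at infinity, so they also agree outside $Conv_Q$.
\end{proof}

\section{Proof of Theorem~\ref{th:eq}}

The integral \eqref{eq:CT} is of Jordan--Pochhammer type, and we treat it in the classical way. Let $\epsilon=e^{2\pi i/k}$. Let $\Lambda$ be the contour which comes from infinity along $\ga(t)$, goes once counterclockwise around $t$, and returns along $\ga(t)$. It can be kept fixed when $t$ varies slightly. Put
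$$I_r(t)=\frac1{\epsilon-1}\int_\Lambda(z-t)^{1/k-1-r}Q(z)^{-1/k}dz,\qquad r=0,1,2,\dots$$
Then $I_0=k\C_\mu$ and $I_r'=(r+1-1/k)I_{r+1}$. Hence
\begin{equation}\label{eq:Ir}
I_r=\frac{k\,\C_\mu^{(r)}}{(1-1/k)_r}.
\end{equation}

The function $W(z)=(z-t)^{1/k-k}Q(z)^{1-1/k}$ tends to $1$ at the beginning of $\Lambda$ and to $\epsilon$ at its end. Its derivative is
$$W'(z)=\frac{k-1}{k}\,(z-t)^{1/k-k-1}Q(z)^{-1/k}\Big((z-t)Q'(z)-(k+1)Q(z)\Big).$$
By Taylor's formula, the last factor equals
$$-\sum_{j=0}^k(k+1-j)\frac{Q^{(j)}(t)}{j!}(z-t)^j .$$
Integrating over $\Lambda$, we obtain
$$1=-\frac{k-1}{k}\sum_{j=0}^k(k+1-j)\frac{Q^{(j)}(t)}{j!}\,I_{k-j}(t).$$
Substituting \eqref{eq:Ir} and $Q^{(k+1)}=(k+1)!$ gives \eqref{eq:ode}. \qed

\section{Final remarks}\label{sec:final}

Holst and Shapiro \cite[Problem~3]{HS} asked which rational functions are $k$-th powers of Cauchy transforms of probability measures. Our argument gives the answer when the numerator is linear.

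\begin{corollary}
Let $t\notin Z$. A compactly supported probability measure $\nu$ with $\C_\nu^k(z)=(z-t)/Q(z)$ almost everywhere exists if and only if $t\in\Ga_Q$. In that case $pot_\nu=B_t$ outside $Z$.
\end{corollary}

\begin{proof}
If $\nu$ exists, apply Lemma~\ref{lm:rigid} with $u=pot_\nu$ and $\ell=-\infty$. Conversely, if $t\in\Ga_Q$, choose roots $t_n\to t$ of $Sp_n$. Step~1 in the proof of Proposition~\ref{pr:key} applies with $\ell=-\infty$. It gives a subharmonic function $u$, equal to $B_t$ outside $Z$, and $\nu=\frac1{2\pi}\Delta u$ is the required measure.
\end{proof}

In two cases the support can be read off at once. If the roots of $Q$ are collinear, then by Theorem~\ref{th:supp} the set $\Ga_Q$ is the whole segment $Conv_Q$. In particular, a simple root need not be a leaf.

Next let $Q=z^{k+1}-1$, and let $t$ lie in the open sector between the half-lines through two consecutive roots. Both sides of the sector lie on axes of symmetry of $|Q|$. By Lemma~\ref{lm:fold}, the rays from $t$ stay in the closed sector. Its interior contains no root, so $t\notin\Ga_Q$. By Theorem~\ref{th:supp}, $\Ga_Q$ is therefore the star formed by the segments $[0,a_i]$.

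The part of Conjecture~\ref{conj} that remains open is now a question about shortest paths, with no reference to differential operators.

\begin{problem}
Is $\Ga_Q$ a finite tree for every $Q$? Are all roots of a generic $Q$ leaves of this tree?
\end{problem}

\end{document}
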